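\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Upper bounds for zero loci of Bernstein-Sato ideals via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernstein-Sato ideal, log resolution, logarithmic de Rham complex.}
\subjclass{14F10, 32C38, 32S45.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Budur, van der Veer and Van Werde which
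bounds the zero locus of a Bernstein-Sato ideal by the numerical data of a log
resolution. The proof uses residues of logarithmic forms and the coherence of
higher direct images, and no theory of $\D$-modules. It treats the algebraic and
the local analytic case together.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex affine variety, or the germ of a complex
manifold at a point, and let $n=\dim X$. Fix a tuple $F=(f_1,\ldots,f_r)$ of
non-zero regular, respectively holomorphic, functions on $X$, with product $f$.
Write $s=(s_1,\ldots,s_r)$ and $F^s=f_1^{s_1}\cdots f_r^{s_r}$. The ring $\D_X$ of
algebraic, respectively analytic, differential operators acts on
$\cO_X[f^{-1},s]F^s$ by the chain rule. For $a\in\N^r$ one has the
{\it Bernstein-Sato ideal}
$$B_F^a=\{b(s)\in\C[s] : b(s)F^s\in\D_X[s]F^{s+a}\},$$
with zero locus $Z(B_F^a)\subseteq\C^r$.

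Let $D$ be the divisor of $f$. Fix a {\it strong log resolution} $\mu:Y\to X$ of
$f$. So $Y$ is smooth, $\mu$ is projective and an isomorphism over
$U=X\setminus D$, and $\Delta=(\mu^*D)_{\rm red}$ has simple normal crossings. The
letter $E$ always denotes an irreducible component of $\Delta$. Let
$K_\mu=\sum_E k_EE$ be the relative canonical divisor, and put
$$L_E(s)=\ord_E(f_1)s_1+\cdots+\ord_E(f_r)s_r .$$
Budur, van der Veer and Van Werde proved:

\begin{theorem}[{\cite[Theorem 1.2]{BVV}}]\label{thm:main}
If $H$ is an irreducible component of $Z(B_F^a)$ of codimension one, then
$H=\{L_E(s)+k_E+c=0\}$ for some $E$ and some $c\in\Z_{>0}$.
\end{theorem}

The purpose of this note is to give a simpler proof. Let
$\one=(1,\ldots,1)\in\N^r$. We prove the theorem in the following stronger form.

\begin{theorem}\label{thm:product}
There exists $m\in\N$, depending only on $F$ and $\mu$, such that for every
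$a\in\N^r$ the ideal $B_F^a$ contains
\begin{equation}\label{eq:b}
b(s)=\prod_E\ \prod_{c=1}^{L_E(a+m\one)}\bigl(L_E(s)+k_E+c\bigr).
\end{equation}
\end{theorem}

Theorem \ref{thm:main} follows at once. Indeed, no $L_E$ is zero, so $Z(b)$ is a
finite union of hyperplanes. The component $H$ lies in one of them, and equals it
for dimension reasons.

For $r=1$, Theorem \ref{thm:main} is Lichtin's refinement \cite{Li} of a theorem
of Kashiwara \cite{Ka}; see also \cite{DM}. The proof in \cite{BVV} rests on
relative holonomic $\D$-modules, the Riemann-Hilbert correspondence, and the
structure theorem for $Z(B_F^a)$ from \cite{BVWZ}. In the algebraic case, Guo and
Xiang \cite[Section 3]{GX} gave a second proof, adapting an argument of Wu. It
uses duality and minimal extensions for localised relative holonomic modules. They
also bound $c$ explicitly from above. The closest work to ours is that of Lee
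\cite[Theorem 1.3]{Lee}, who showed for algebraic $F$ that $B_F^{\one}$ contains a
product of forms $L_E(s)+k_E+c$, even for resolutions by orbifolds. Up to the range
of the product, this implies the algebraic case of Theorem \ref{thm:product}. Lee
avoids holonomicity. He works instead with sheaves of rings attached to the
$V$-filtration, for which he constructs direct images and proves a coherence
theorem.

The proof below needs no results on modules over non-commutative rings, and does
not assume that $B_F^a\neq0$. We twist the logarithmic de Rham complex of $Y$ by
$F^s\exp(-\sum_i\xi_ix_i)$, where the $x_i$ are local coordinates on $X$ and the
$\xi_i$ are new variables. We then follow the cohomology class of
$dx=dx_1\wedge\cdots\wedge dx_n$ through three steps.
\begin{enumerate}
\item Multiplying a class by a suitable factor of \eqref{eq:b} raises its order of
vanishing along $E$ by one (Lemma \ref{lem:residue}).
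\item A class vanishing to high order is represented by an $n$-form on $X$
divisible by $F^a$, because a power of $f$ annihilates the higher direct images of
the terms of the complex (Lemma \ref{lem:top}).
\item Replacing $\xi_i$ by $\pa/\pa x_i$ turns the resulting equality of classes
into a functional equation (Lemma \ref{lem:rho}).
\end{enumerate}

The homotopy in the first step is classical, see \cite[II.3]{De} and
\cite[\S2]{EV}. Obtaining $k_E$ from the form $\mu^*dx$ is Lichtin's idea. Our
complex is a logarithmic version, written in coordinates, of the one computing the
$\D$-module direct image used in \cite{Ka,Li}, and the class of $dx$ plays the role
of the distinguished section there. Similar complexes, without $F^s$, appear in
\cite{MP}.

Section \ref{sec:log} introduces the complexes. Section \ref{sec:UB} contains the
proof of Theorem \ref{thm:product}. Section \ref{sec:ex} treats an example in which
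\eqref{eq:b} generates $B_F^a$.

\section{Logarithmic complexes}\label{sec:log}

In the analytic case, $X$ stands for a small representative of the germ, over which
$\Delta$ has finitely many components.

\subsection{Direct images}\label{sec:direct}
We use the following standard facts.
\begin{enumerate}
\item[(a)] One has $\mu_*\cO_Y=\cO_X$, since $X$ is normal.
\item[(b)] The functors $R^q\mu_*$, $q\ge0$, commute with direct sums. In the
algebraic case this holds because $Y$ is Noetherian \cite[III.2.9]{Ha}. In the
analytic case it holds because their stalks are cohomology groups of the fibres,
which are compact.
\item[(c)] If $\mathscr F$ is a coherent $\cO_Y$-module, then $R^q\mu_*\mathscr F$
is a coherent $\cO_X$-module, see \cite[III.8.8]{Ha} and \cite[Chapter 10]{GR}.
\end{enumerate}
For $q>0$ the sheaf in (c) vanishes on $U$. By the Nullstellensatz it is
annihilated by a power of $f$, after shrinking $X$ in the analytic case. We can
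therefore fix $e\in\N$ such that
\begin{equation}\label{eq:e}
f^e\cdot R^{n-p}\mu_*\bigl(\Omega_Y^{p}(\log\Delta)(-K_\mu-\Delta)\bigr)=0
\qquad\text{for } 0\le p<n.
\end{equation}
We will prove Theorem \ref{thm:product} with $m=ne$.

Membership in the $\cO_X$-submodule $\D_X[s]F^{s+a}$ of $\cO_X[f^{-1},s]F^s$ can be
tested on stalks. So we fix a closed point $o\in X$, which in the analytic case is
the base point. We shrink $X$ around $o$ so that it has coordinates
$x_1,\ldots,x_n$, that is, functions whose differentials form a basis of
$\Omega_X^1$. We keep the same names for the restricted divisors on $Y$. For a
sheaf or a bounded complex of sheaves $\mathscr C$ on $Y$ we write
$$\HH^q(\mathscr C)=(R^q\mu_*\mathscr C)_o .$$

\subsection{Twisted forms}
Let $g_j=f_j\circ\mu$ and $S=\C[s,\xi]$, where $\xi=(\xi_1,\ldots,\xi_n)$. For an
effective divisor $A=\sum_EA_EE$ put
$$\K_A^p=\Omega_Y^p(\log\Delta)(-A)\otimes_\C S .$$
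Define an $S$-linear operator $\nabla$ by
$$\nabla\omega=d\omega+\theta\wedge\omega,\qquad
\theta=\sum_{j=1}^rs_j\frac{dg_j}{g_j}-\sum_{i=1}^n\xi_i\,\mu^*dx_i .$$
The form $\theta$ is closed, so $\nabla^2=0$. It is logarithmic along $\Delta$, and
its residue along $E$ is $L_E(s)$.

Locally on $Y$ there are coordinates $z_1,\ldots,z_n$ with
$\Delta=\{z_1\cdots z_l=0\}$. Then $\Omega^\bullet_Y(\log\Delta)$ is the exterior
algebra over $\cO_Y$ on
\begin{equation}\label{eq:basis}
\frac{dz_1}{z_1},\ \ldots,\ \frac{dz_l}{z_l},\ dz_{l+1},\ \ldots,\ dz_n .
\end{equation}
If $z^A$ is the monomial defining $A$ and $\omega$ is a logarithmic form, then
\begin{equation}\label{eq:twist}
\nabla(z^A\omega)=z^A(d\omega+\theta_A\wedge\omega),\qquad
\theta_A=\theta+\frac{d(z^A)}{z^A}.
\end{equation}
Since $\theta_A$ is logarithmic, $\K_A=(\K_A^\bullet,\nabla)$ is a complex of
sheaves of $S$-modules, placed in degrees $0,\ldots,n$. It contains $\K_{A'}$ as a
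subcomplex if $A'\ge A$.

\begin{lemma}\label{lem:residue}
The cokernel of $\HH^n(\K_{A+E})\to\HH^n(\K_A)$ is annihilated by $L_E(s)+A_E$.
\end{lemma}

\begin{proof}
The cokernel embeds in $\HH^n(\Q)$, where $\Q=\K_A/\K_{A+E}$. So it suffices to
show that multiplication by $L_E(s)+A_E$ on $\Q$ is homotopic to zero.

We have $\Q^p=\K_A^p\otimes_{\cO_Y}\cO_E$. Contraction with the $\cO_Y$-linear
residue map $\Res_E:\Omega_Y^1(\log\Delta)\to\cO_E$ gives globally defined maps
$\iota:\Q^p\to\Q^{p-1}$. In coordinates as above with $E=\{z_1=0\}$, they are
induced by the contraction $\iota_v$ with the vector field $v=z_1\pa/\pa z_1$. By
\eqref{eq:twist} and Cartan's formula,
$$(\nabla\iota_v+\iota_v\nabla)(z^A\omega)
=z^A\bigl(\Lie_v\omega+\theta_A(v)\,\omega\bigr).$$
The Lie derivative $\Lie_v$ annihilates the forms \eqref{eq:basis} and maps $\cO_Y$
into $z_1\cO_Y$. Hence $z^A\Lie_v\omega$ is zero in $\Q$. Moreover,
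$\theta_A(v)|_E=\Res_E\theta_A=L_E(s)+A_E$. Thus
$\nabla\iota+\iota\nabla=L_E(s)+A_E$ on $\Q$.
\end{proof}

\section{Upper bounds}\label{sec:UB}

Put $\K=\K_{K_\mu+\Delta}$. Since $\Omega_Y^n(\log\Delta)=\Omega_Y^n(\Delta)$ and
$K_\mu$ is the divisor of $\mu^*dx$, the top term of this complex is
$\K^n=\cO_Y[s,\xi]\,\mu^*dx$. By (a) and (b),
$$\mu_*\K^n=\cO_X[s,\xi]\,dx .$$
A section $\omega$ of $\mu_*\K^n$ is closed for degree reasons, so it has a class
$[\omega]$ in $R^n\mu_*\K$.

\subsection{Translation to differential operators}
Identify $\mu^{-1}(U)$ with $U$. Over $U$, the sheaf $R^n\mu_*\K$ is then just
$\K^n/\nabla\K^{n-1}$. Write $\pa_i=\pa/\pa x_i$.

\begin{lemma}\label{lem:rho}
The $\C[s]$-linear morphism of sheaves
$$\rho:\K^n|_U\to\cO_U[s]F^s,\qquad
h\,\xi^\alpha dx\mapsto\pa^\alpha(hF^s)\quad(h\in\cO_U[s],\ \alpha\in\N^n),$$
vanishes on $\nabla\K^{n-1}|_U$.
\end{lemma}

\begin{proof}
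Let $\eta_i$ be the contraction of $dx$ with $\pa_i$. A local section of
$\K^{n-1}|_U$ is a sum of forms $h\,\xi^\alpha\eta_i$. Define $h'$ by
$\pa_i(hF^s)=h'F^s$. Then
$$\nabla(h\,\xi^\alpha\eta_i)=(h'-h\,\xi_i)\,\xi^\alpha dx,$$
and $\rho$ maps this to $\pa^\alpha(h'F^s)-\pa^\alpha\pa_i(hF^s)=0$.
\end{proof}

\subsection{Reduction to forms of top degree}
For $u\in\N^r$ let $G^u=g_1^{u_1}\cdots g_r^{u_r}$. Then $G^u\K$ is a subcomplex of
$\K$, namely
\begin{equation}\label{eq:Gu}
G^u\K=\K_A\qquad\text{with}\qquad A_E=k_E+1+L_E(u).
\end{equation}
Recall that $m=ne$, with $e$ as in \eqref{eq:e}.

\begin{lemma}\label{lem:top}
Every class in the image of $\HH^n(G^{a+m\one}\K)\to\HH^n(\K)$ equals $[hF^adx]$
for some $h\in\cO_{X,o}[s,\xi]$.
\end{lemma}

\begin{proof}
Let $\K^{\ge p}\subseteq\K$ be the subcomplex formed by the terms of degree at
least $p$. Let $I_p(u)$ be the image of $\HH^n(G^u\K^{\ge p})$ in $\HH^n(\K)$. For
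$0\le p<n$, projection to the term of degree $p$ gives a commutative diagram with
exact bottom row
$$
\begin{tikzcd}
 & \HH^n(G^{u+e\one}\K^{\ge p})\arrow[r]\arrow[d]
 & \HH^{n-p}(G^{u+e\one}\K^{p})\arrow[d]\\
\HH^n(G^u\K^{\ge p+1})\arrow[r]
 & \HH^n(G^{u}\K^{\ge p})\arrow[r]
 & \HH^{n-p}(G^{u}\K^{p}).
\end{tikzcd}
$$
Identify the two sheaves in the right column with $\K^p$, by dividing by
$G^{u+e\one}$ and $G^u$ respectively. The right vertical arrow becomes
multiplication by $f^e$ on $\HH^{n-p}(\K^p)$, which is zero by \eqref{eq:e} and
(b). Hence $I_p(u+e\one)\subseteq I_{p+1}(u)$. Applying this for $p=0,\ldots,n-1$
gives
$$I_0(a+ne\one)\subseteq I_n(a).$$
Finally, $I_n(a)$ is the image of $(\mu_*G^a\K^n)_o=\cO_{X,o}[s,\xi]F^adx$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
Pass from $\K$ to $G^{a+m\one}\K$ by adding one component at a time to the divisor
$A=K_\mu+\Delta$. By \eqref{eq:Gu}, each $E$ is added $L_E(a+m\one)$ times. Just
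before it is added for the $c$-th time, its coefficient is $A_E=k_E+c$. Applying
Lemma \ref{lem:residue} at every step shows that $b(s)[dx]$ lies in the image of
$\HH^n(G^{a+m\one}\K)$, with $b(s)$ as in \eqref{eq:b}. By Lemma \ref{lem:top},
$$[b(s)\,dx]=\Bigl[\sum_\alpha h_\alpha F^a\,\xi^\alpha dx\Bigr]
\qquad\text{in }(R^n\mu_*\K)_o$$
for finitely many $h_\alpha\in\cO_{X,o}[s]$.

This equality of germs holds on an open neighbourhood $V$ of $o$. On $V\cap U$ the
two forms therefore differ locally by a $\nabla$-exact form, and Lemma
\ref{lem:rho} gives
$$b(s)F^s=\sum_\alpha\pa^\alpha\bigl(h_\alpha F^{s+a}\bigr)$$
on $V\cap U$. Both sides are sections of $\cO_V[f^{-1},s]F^s$ and $V\cap U$ is
dense in $V$, so they agree on $V$. Thus $b(s)F^s\in\D_{X,o}[s]F^{s+a}$. The
polynomial $b(s)$ was fixed before $o$ was chosen, so $b(s)\in B_F^a$.
\hfill$\Box$

\section{Example}\label{sec:ex}

Consider $F=(y^2-x^2+x^3,\,y)$ on $\C^2$, the example of \cite[Section 5]{BVV}. The
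blowup $\mu$ of the origin is a strong log resolution. The exceptional curve
$E_0\simeq\mathbb P^1$ has $L_{E_0}=2s_1+s_2$ and $k_{E_0}=1$. The strict
transforms $E_1,E_2$ have $L_{E_j}=s_j$ and $k_{E_j}=0$, and together they meet
$E_0$ in three points.

We claim that \eqref{eq:e} holds with $e=0$. The fibres of $\mu$ have dimension at
most one, so only $\mathscr F=\Omega_Y^1(\log\Delta)(-K_\mu-\Delta)$ needs to be
considered. Since $(K_\mu+\Delta)\cdot E_0=1$, the residue along $E_0$ gives an
exact sequence
$$0\to\cO_{\mathbb P^1}\to\mathscr F|_{E_0}\to\cO_{\mathbb P^1}(-1)\to0 .$$
The conormal bundle of $E_0$ is $\cO_{\mathbb P^1}(1)$, so
$H^1(E_0,\mathscr F(-jE_0)|_{E_0})=0$ for all $j\ge0$. The theorem on formal
functions now gives $R^1\mu_*\mathscr F=0$, as claimed.

Hence we can take $m=0$, and for every $a\in\N^2$,
$$\prod_{c=1}^{a_1}(s_1+c)\ \prod_{c=1}^{a_2}(s_2+c)\
\prod_{c=1}^{2a_1+a_2}(2s_1+s_2+1+c)\ \in\ B_F^a .$$
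For $a=(1,2)$ this is exactly the generator of $B_F^a$ found by computer in
\cite{BVV}.

\begin{thebibliography}{BVWZ}

\bibitem[BVV]{BVV} N. Budur, R. van der Veer, A. Van Werde,
{\it Estimates for zero loci of Bernstein-Sato ideals}.
Publ. Res. Inst. Math. Sci. 60 (2024), 607--628. arXiv:2111.03334.

\bibitem[BVWZ]{BVWZ} N. Budur, R. van der Veer, L. Wu, P. Zhou,
{\it Zero loci of Bernstein-Sato ideals II}.
Selecta Math. 27 (2021). arXiv:2001.05728.

\bibitem[De]{De} P. Deligne,
{\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}.
Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DM]{DM} B. Dirks, M. Musta\c{t}\u{a},
{\it Upper bounds for roots of $B$-functions, following Kashiwara and Lichtin}.
arXiv:2003.03842.

\bibitem[EV]{EV} H. Esnault, E. Viehweg,
{\it Lectures on vanishing theorems}.
DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[GR]{GR} H. Grauert, R. Remmert,
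{\it Coherent analytic sheaves}.
Grundlehren Math. Wiss. 265, Springer, 1984.

\bibitem[GX]{GX} W. Guo, F. Xiang,
{\it Bounds for codimension-one components of zero loci of Bernstein-Sato ideals}.
arXiv:2609.19869.

\bibitem[Ha]{Ha} R. Hartshorne,
{\it Algebraic geometry}.
Graduate Texts in Math. 52, Springer, 1977.

\bibitem[Ka]{Ka} M. Kashiwara,
{\it $B$-functions and holonomic systems}.
Invent. Math. 38 (1976), 33--53.

\bibitem[Lee]{Lee} J. Lee,
{\it Estimates for roots of Bernstein-Sato polynomials via log resolutions by
orbifolds}. arXiv:2608.14885.

\bibitem[Li]{Li} B. Lichtin,
{\it Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function}.
Ark. Mat. 27 (1989), 283--304.

\bibitem[MP]{MP} M. Musta\c{t}\u{a}, M. Popa,
{\it Hodge ideals}.
Mem. Amer. Math. Soc. 262 (2019), no. 1268.

\end{thebibliography}

\end{document}
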